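\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\title{Hardness Amplification for Approximate Nash Equilibrium\\by Knockout Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge2$, $\delta,\eps\in(0,1)$ and $\eta\in[0,1)$. Deng, Li, Wang, and Zhang showed that computing a $\delta$-approximate Nash equilibrium of a $k$-player game reduces, in deterministic polynomial time, to computing an $(\eps,\eta)$-weak approximate Nash equilibrium of a symmetric binary-payoff game with a constant number $C$ of players. We give a short, self-contained proof of this theorem. Our game pays a player whose action does well in a knockout tournament, each match of which is a play of the input game. The analysis consists of an exact product formula, Markov's inequality, and one second-moment estimate.

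The proof also lowers $C$ from quasipolynomial to polynomial in $1/((1-\eta)(1-\eps))$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{sec:introduction}

All games in this paper are finite, have payoffs in $[0,1]$, and are given by their complete payoff tables. The \emph{gain} of a player at a mixed strategy profile is the most it can add to its expected payoff by changing its own strategy. A profile is an \emph{$\eps$-approximate Nash equilibrium} ($\eps$-ANE) if every gain is at most $\eps$. A profile of a $p$-player game is an \emph{$(\eps,\eta)$-weak ANE} if at most $\lfloor\eta p\rfloor$ of the gains exceed $\eps$~\cite{BPR16}.

For fixed $p$, a $(1-1/p)$-ANE can be computed in polynomial time~\cite{BGR08,HRS08}. In the other direction, Rubinstein~\cite{Rub16} proved that some small constant accuracy needs quasipolynomial time under PPAD-ETH, already for two players. Deng, Li, Wang, and Zhang~\cite{DLWZ26} recently extended this hardness to every $\eps<1$, and even to weak ANE, by a reduction that increases the number of players to a larger constant.

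Their reduction runs a multi-round filter whose thresholds are defined implicitly. Its analysis compares two runs of the filter and tracks the errors in weights, scores, and masses from round to round. This suggests a question:
\begin{quote}
\emph{Can hardness be amplified without a stability analysis of a multi-round process?}
\end{quote}
We show that it can. We replace the filter by a knockout tournament, which can be analyzed exactly. Sampling error then enters only once, through a single real number.

\subsection{Main result and consequences}\label{subsec:results}

We prove the following theorem, which is Theorem~1.1 of~\cite{DLWZ26}. Payoffs and probabilities are rationals written in binary.

\begin{theorem}[Construction and recovery]\label{thm:main}
For every integer $k\ge2$ and all $\delta,\eps\in(0,1)$ and $\eta\in[0,1)$, there are an integer $C\ge2$ and two deterministic algorithms that behave as follows.
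\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item The first takes a $k$-player game $G$ of encoding length $M$. In time polynomial in $M$, it writes the complete payoff table of a symmetric $C$-player game $H$ with payoffs in $\{0,1\}$.
\item The second takes $G$ and any $(\eps,\eta)$-weak ANE $\sigma$ of $H$, of encoding length $L_\sigma$. In time polynomial in $M+L_\sigma$, it returns a $\delta$-ANE of $G$.
\end{enumerate}
Both $C$ and the degrees of the polynomials are determined by $k,\delta,\eps,\eta$.
\end{theorem}

Throughout, let $\lambda=(1-\eta)(1-\eps)$. The reduction of~\cite{DLWZ26} uses $\exp(O_{k,\delta}([1+\log(1/\lambda)]^2))$ players, and Section~4.4 of that paper asks whether a number polynomial in $1/\lambda$ suffices. Our proof gives such a bound with no further argument.

\begin{corollary}[Polynomially many players]\label{cor:players}
Theorem~\ref{thm:main} holds for every fixed integer
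\[
 C\ge 6(k+1)^4\,(4/\lambda)^{1+(8k/\delta)\ln(k+1)}.
\]
\end{corollary}

This sharpens the conditional lower bound of~\cite[Corollary~1.3]{DLWZ26}. Here $N$ is the encoding length of the game to be solved.

\begin{corollary}[Hardness under PPAD-ETH]\label{cor:hardness}
Under deterministic PPAD-ETH, there is $\alpha>0$ such that the following holds for every sufficiently large fixed $C$. If $\eps\in(0,1)$, $\eta\in[0,1)$ and $\xi\in(0,1)$ are fixed and $(1-\eta)(1-\eps)\ge C^{-\alpha}$, then no deterministic algorithm finds an $(\eps,\eta)$-weak ANE of every symmetric $C$-player binary-payoff game in time $N^{O((\log N)^{1-\xi})}$.
\end{corollary}

In particular, a $(1-C^{-\alpha})$-ANE is hard to find under this hypothesis, while a $(1-C^{-1})$-ANE is easy.

\subsection{Proof overview}\label{subsec:overview}

Divide the payoffs of $G$ by $k$, and give the remainder to an extra player who makes no move. The $k+1$ payoffs now sum to one, so a play of $G$ can serve as a match with one random winner. Arrange such matches in a knockout tournament with $t$ rounds. Each entrant carries a sequence $z$ that prescribes an action for every round and every seat.

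Given a distribution $Q$ on sequences, let $W_t(z,Q)$ be the probability that $z$ wins against independent entrants from $Q$, summed over all starting positions of $z$. A tournament has exactly one winner, so $W_t(z,Q)$ has mean one when $z\sim Q$. Moreover, $W_t(z,Q)$ is a product of one factor per round. If the play in a round is not a $\delta$-ANE of $G$, then best responses make that round's factor exceed $1+\delta/k$. So either some round exhibits a $\delta$-ANE, or some sequence $z^*$ has exponentially large weight.

In $H$, each player names a sequence and is paid if its weight against the empirical distribution of all named sequences is at least a large constant $B$. By Markov's inequality, at most a $1/B$ fraction of the players are paid. If no round exhibits a $\delta$-ANE, however, any player is almost surely paid after switching to $z^*$. This is because $W_t(z^*,Q)$ is the mean of a bounded function of constantly many samples from $Q$, and so is concentrated when $Q$ is the empirical distribution of many players. The average gain is then close to one, which a weak ANE does not allow.

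\subsection{Related work}\label{subsec:related}

\paragraph{The filtering proof.}
The outline of our reduction comes from Deng, Li, Wang, and Zhang~\cite{DLWZ26}. They introduced sequences of action tuples as actions, payoffs computed from the empirical distribution, recovery from the average of the mixed strategies, and the deviation that best-responds in every round. They also conclude by comparing the average payoff with the payoff of that deviation, an argument with precedents in support-size lower bounds~\cite{FNS07,BGR08,HRS08}.

The new ingredients are the tournament and the payoff rule. In~\cite{DLWZ26}, weights only decrease, and a player is paid if its weight stays exactly one. The deviator must therefore be protected in each round separately. We let weights grow and test only the final value. This removes the filtering subroutine, the exact computation of its thresholds, the error recurrences, and the round-by-round failure analysis. We use no lemma of~\cite{DLWZ26}.

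\paragraph{Related techniques.}
The extra seat in a match is the fictitious player of von Neumann and Morgenstern~\cite{vNM44}. Our product formula says that the law of the winner follows a discrete form of the replicator dynamics~\cite{TJ78}, or equivalently a linear multiplicative-weights update~\cite{AHK12}. It is well known that random encounters can generate these dynamics~\cite{Sch98}, and recursions for the winner of a knockout tournament appear in~\cite{BRV07}. The second-moment estimate counts repeated indices, as is standard for U- and V-statistics~\cite{Hoe48} and as in~\cite[Lemma~3.2]{DLWZ26}. Repeating a game and extracting an equilibrium from one of the rounds is also used in hardness results for sparse correlated equilibria~\cite{FGK23,CDFGP26}.

\paragraph{Organization.}
Section~\ref{sec:reduction} describes the reduction and proves Theorem~\ref{thm:main}, apart from one estimate that is proved in Section~\ref{sec:deviation}. Section~\ref{sec:consequences} derives the two corollaries.

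\section{Construction and recovery by a knockout tournament}\label{sec:reduction}

Let $G$ have action sets $A_1,\ldots,A_k$ and payoff functions $u_r:A\to[0,1]$, where $A=\prod_rA_r$. Elements of $A$ are called \emph{tuples}. We extend payoff functions to mixed strategies by taking expectations, and write $[k]=\{1,\ldots,k\}$. Fix integers $B,t,n,C$, in this order, such that
\begin{equation}\label{eq:parameters}
 B>\frac2\lambda,\qquad
 \Bigl(1+\frac\delta k\Bigr)^t\ge B+1,\qquad
 n=(k+1)^t,\qquad
 C\ge6Bn^4.
\end{equation}
They do not depend on $G$. A \emph{sequence} is an element $z=(z_1,\ldots,z_t)$ of $A^t$, and $z_{s,r}\in A_r$ denotes the $r$-th action of the tuple $z_s$.

\subsection{Growth factors and the recovery criterion}\label{subsec:criterion}

For a mixed strategy profile $x$ of $G$ and a tuple $a$, define
\begin{equation}\label{eq:R}
 R_x(a)=1+\frac1k\sum_{r=1}^k\bigl(u_r(a_r,x_{-r})-u_r(x)\bigr),
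 \qquad R_x^*=\max_{a\in A}R_x(a).
\end{equation}
Each summand can be maximized separately, so $k(R_x^*-1)$ is the sum of the players' gains at $x$. Gains are nonnegative, and hence
\begin{equation}\label{eq:criterion}
 R_x^*\le1+\frac\delta k\quad\Longrightarrow\quad x\text{ is a $\delta$-ANE of }G.
\end{equation}

\subsection{The tournament}\label{subsec:tournament}

A \emph{round-$s$ match} has seats $0,1,\ldots,k$, occupied by entrants carrying sequences $z^0,z^1,\ldots,z^k$. The entrant in seat $r\in[k]$ plays the action $z^r_{s,r}$, and the entrant in seat $0$ does nothing. Let $a\in A$ be the resulting tuple. One winner is drawn: seat $r\in[k]$ wins with probability $u_r(a)/k$, and seat $0$ wins with the remaining probability $1-\frac1k\sum_ru_r(a)\ge0$.

For $0\le s\le t$, an \emph{$s$-round tournament} is played on an ordered list of $(k+1)^s$ entrants, each carrying a sequence. If $s=0$, the only entrant wins. If $s\ge1$, the list is cut into consecutive blocks $0,1,\ldots,k$ of equal size, and the blocks independently play $(s-1)$-round tournaments. The winner of block $r$ takes seat $r$ in a round-$s$ match, and the winner of that match wins the tournament.

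Let $Q$ be a distribution on $A^t$. Write $p_{s,\ell}(z,Q)$ for the probability that the entrant in position $\ell$ wins the $s$-round tournament when it carries $z$ and all other sequences are drawn independently from $Q$. The \emph{weight} of $z$ is
\[
 W_s(z,Q)=\sum_{\ell=1}^{(k+1)^s}p_{s,\ell}(z,Q).
\]
For $s\in[t]$, let $Z$ be the winning sequence of an $(s-1)$-round tournament in which all sequences are drawn independently from $Q$. Define $x^s(Q)$ to be the mixed strategy profile of $G$ whose $r$-th strategy is the law of $Z_{s,r}$.

\begin{lemma}[Mean and product formula]\label{lem:product}
For every distribution $Q$ on $A^t$,
\[
 \E_{z\sim Q}[W_t(z,Q)]=1
 \qquad\text{and}\qquad
 W_t(z,Q)=\prod_{s=1}^tR_{x^s(Q)}(z_s)\quad(\forall\,z\in A^t).
\]
\end{lemma}

\begin{proof}
The quantity $\E_{z\sim Q}[p_{t,\ell}(z,Q)]$ is the probability that position $\ell$ wins when all sequences are drawn independently from $Q$. These probabilities sum to one, which is the first identity.

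For the second, fix $s\in[t]$ and put $x=x^s(Q)$. Place $z$ in position $\ell$ of block $r$ of the $s$-round tournament. It wins its block with probability $p_{s-1,\ell}(z,Q)$. The winners of the other blocks are independent of this event and of one another, and the winner of block $r'\in[k]\setminus\{r\}$ plays an action with law $x_{r'}$. So, given that $z$ wins its block, it wins the round-$s$ match with probability
\[
 \frac1k\,u_r(z_{s,r},x_{-r})\quad\text{if }r\in[k],
 \qquad\qquad
 1-\frac1k\sum_{r'=1}^ku_{r'}(x)\quad\text{if }r=0.
\]
These $k+1$ numbers do not depend on $\ell$, and they add up to $R_x(z_s)$. Summing over $\ell$ and $r$ gives $W_s(z,Q)=W_{s-1}(z,Q)\,R_x(z_s)$. Since $W_0(z,Q)=1$, the formula follows.
\end{proof}

\subsection{The constructed game}\label{subsec:game}

The game $H$ has $C$ players, each with action set $A^t$. At a pure profile $y=(y_1,\ldots,y_C)$, let $\widehat P_y$ be the law of $y_j$ for a uniformly random $j\in[C]$. Player $i$ receives
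\begin{equation}\label{eq:payoff}
 U_i(y)=\ind\{W_t(y_i,\widehat P_y)\ge B\}.
\end{equation}
This is one fixed $\{0,1\}$-valued function of the player's own action and the multiset of all actions. Thus $H$ is symmetric and has binary payoffs.

\begin{proposition}[Upper bound on average payoff]\label{prop:average}
At every mixed strategy profile $\sigma$ of $H$, we have $\frac1C\sum_iU_i(\sigma)\le1/B$.
\end{proposition}

\begin{proof}
Weights are nonnegative. For a pure profile $y$, Markov's inequality and Lemma~\ref{lem:product} give
\[
 \frac1C\sum_{i=1}^CU_i(y)=\Prb_{z\sim\widehat P_y}\bigl[W_t(z,\widehat P_y)\ge B\bigr]\le\frac1B.
\]
Now average over $y\sim\sigma$.
\end{proof}

\subsection{The recovery calculation}\label{subsec:recovery}

Given a mixed strategy profile $\sigma$ of $H$, form the distribution $P=\frac1C\sum_j\sigma_j$. Compute the $t$ profiles $x^1(P),\ldots,x^t(P)$ of $G$, and return the first profile $x$ among them that minimizes $R_x^*$.

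Suppose the output is not a $\delta$-ANE. By~\eqref{eq:criterion} and minimality, $R^*_{x^s(P)}>1+\delta/k$ for every $s\in[t]$. Let $z_s^*$ be a tuple attaining $R^*_{x^s(P)}$, and put $z^*=(z_1^*,\ldots,z_t^*)$. Lemma~\ref{lem:product} and~\eqref{eq:parameters} then give
\begin{equation}\label{eq:heavy}
 W_t(z^*,P)\ge\Bigl(1+\frac\delta k\Bigr)^t\ge B+1.
\end{equation}
Such a sequence is a good deviation for everyone, by the next lemma, which we prove in Section~\ref{sec:deviation}.

\begin{lemma}[Lower bound on deviation payoff]\label{lem:deviation}
If a sequence $z^*$ satisfies $W_t(z^*,P)\ge B+1$, then $U_i(z^*,\sigma_{-i})\ge1-1/B$ for every player $i$.
\end{lemma}

\subsection{Completion of the reduction}\label{subsec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be an $(\eps,\eta)$-weak ANE of $H$. Every gain is at most $1$, and at least $(1-\eta)C$ of the gains are at most $\eps$. The average gain is therefore at most $1-\lambda$. If the output of the recovery calculation were not a $\delta$-ANE, then \eqref{eq:heavy}, Lemma~\ref{lem:deviation} and Proposition~\ref{prop:average} would make the average gain at least
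\[
 \frac1C\sum_{i=1}^C\bigl(U_i(z^*,\sigma_{-i})-U_i(\sigma)\bigr)\ge1-\frac2B>1-\lambda,
\]
a contradiction.

It remains to bound the running times. Each $p_{t,\ell}(z,Q)$ and each entry of $x^s(Q)$ is the probability of an event in an experiment that draws at most $n$ sequences from $Q$ and plays fewer than $n$ matches. Listing the outcomes expresses it as a sum of at most $|A|^{tn}(k+1)^n$ terms. Each term is a product of at most $2n$ factors, and each factor is an entry of $Q$ or the winning probability of a seat in a match. Since $|A|\le M$ and $k,t,n$ are constants, these sums can be evaluated exactly in time polynomial in $M$ and the encoding length of $Q$.

The construction does this with $Q=\widehat P_y$ for each of the $|A|^{tC}$ pure profiles $y$, so it takes time polynomial in $M$. The recovery calculation does it with $Q=P$ and then evaluates~\eqref{eq:R} on the $t$ candidates, so it takes time polynomial in $M+L_\sigma$. All exponents depend only on $k,t,C$.
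\end{proof}

\section{Comparison of the empirical and mean weights}\label{sec:deviation}

The recovery calculation sees the weight of $z^*$ against $P$, whereas the deviator is paid according to its weight against a random empirical distribution. We bound the mean square difference of these two numbers.

\begin{proof}[Proof of Lemma~\ref{lem:deviation}]
Fix $i$. Put $Y_i=z^*$, and draw $Y_j\sim\sigma_j$ independently for $j\ne i$. Let $w=W_t(z^*,P)$.

For a list $z^1,\ldots,z^n$ of sequences, let $f(z^1,\ldots,z^n)$ be the sum, over $\ell\in[n]$, of the probability that position $\ell$ wins the $t$-round tournament on this list after $z^\ell$ is replaced by $z^*$. Then $0\le f\le n$, and $W_t(z^*,Q)=\E_{Q^{\otimes n}}[f]$ for every $Q$. In particular, $0\le w\le n$. The function
\[
 g(z^1,\ldots,z^{2n})=\bigl(f(z^1,\ldots,z^n)-w\bigr)\bigl(f(z^{n+1},\ldots,z^{2n})-w\bigr)
\]
therefore satisfies $|g|\le n^2$ and
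\begin{equation}\label{eq:square}
 \E_{Q^{\otimes2n}}[g]=\bigl(W_t(z^*,Q)-w\bigr)^2\qquad\text{for every }Q.
\end{equation}

For a list of indices $J=(j_1,\ldots,j_{2n})\in[C]^{2n}$, define
\[
 \widehat\mu(J)=\E_Y\bigl[g(Y_{j_1},\ldots,Y_{j_{2n}})\bigr],
 \qquad
 \mu(J)=\E_{\sigma_{j_1}\otimes\cdots\otimes\sigma_{j_{2n}}}[g].
\]
Now let $J$ be uniformly random. Applying~\eqref{eq:square} with $Q=\widehat P_Y$ and with $Q=P$ gives
\[
 \E_J[\widehat\mu(J)]=\E_Y\Bigl[\bigl(W_t(z^*,\widehat P_Y)-w\bigr)^2\Bigr],
 \qquad
 \E_J[\mu(J)]=0.
\]
If $i,j_1,\ldots,j_{2n}$ are all distinct, then $(Y_{j_1},\ldots,Y_{j_{2n}})$ has law $\sigma_{j_1}\otimes\cdots\otimes\sigma_{j_{2n}}$, so $\widehat\mu(J)=\mu(J)$. The probability that they are not all distinct is at most $\binom{2n+1}{2}/C\le3n^2/C$, and $|\widehat\mu(J)-\mu(J)|\le2n^2$ always holds. Hence
\[
 \E_Y\Bigl[\bigl(W_t(z^*,\widehat P_Y)-w\bigr)^2\Bigr]\le\frac{6n^4}{C}\le\frac1B.
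\]
Player $i$ receives zero only if $W_t(z^*,\widehat P_Y)<B\le w-1$, in which case the square exceeds one. By Markov's inequality, this has probability at most $1/B$.
\end{proof}

\section{Further consequences}\label{sec:consequences}

\subsection{The number of players}

\begin{proof}[Proof of Corollary~\ref{cor:players}]
In~\eqref{eq:parameters}, take $B=\lfloor2/\lambda\rfloor+1$ and the smallest admissible $t$. Then $B+1\le4/\lambda$. Since $\ln(1+\delta/k)\ge\delta/(2k)$, we have $t\le1+(2k/\delta)\ln(4/\lambda)$, and so
\[
 n\le(k+1)\,(4/\lambda)^{(2k/\delta)\ln(k+1)}.
\]
Every $C$ as in the corollary therefore satisfies $C\ge6Bn^4$.
\end{proof}

Under the hypothesis of Corollary~\ref{cor:hardness}, hardness requires more than $1/(2\lambda)$ players~\cite[Section~4.4]{DLWZ26}. The same section asks whether $O_{k,\delta}(1/\lambda)$ players suffice for the reduction, and our proof does not settle this.

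\subsection{The PPAD-ETH consequence}

Deterministic PPAD-ETH asserts that \textsc{End-of-Line} instances of size $\nu$ need deterministic time $2^{\widetilde\Omega(\nu)}$. We use it only through the following result, in the form recorded in~\cite[Theorem~4.2]{DLWZ26}.

\begin{theorem}[Rubinstein {\cite[Theorem~I.2]{Rub16}}]\label{thm:rubinstein}
Assume deterministic PPAD-ETH. For some $\gamma_0\in(0,1)$ and every fixed $\xi\in(0,1)$, no deterministic algorithm computes a $\gamma_0$-ANE of every $m\times m$ bimatrix game of encoding length $m^{O(1)}$ in time $m^{O((\log m)^{1-\xi})}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:hardness}]
Take $k=2$ and $\delta=\gamma_0$, and put $c=1+(16/\gamma_0)\ln3$ and $\alpha=1/(2c)$. If $\lambda\ge C^{-\alpha}$, the threshold in Corollary~\ref{cor:players} is at most $486\cdot4^c\sqrt C$. This is at most $C$ once $C$ is large, and then Theorem~\ref{thm:main} applies with $C$ players.

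The construction turns an $m\times m$ game of encoding length $m^{O(1)}$ into a game of encoding length $N=m^{O(1)}$. An algorithm of the excluded kind would solve the latter in time $m^{O((\log m)^{1-\xi})}$, and the length of its output would obey the same bound. Recovery is polynomial in $m$ and this length. We would thus obtain a $\gamma_0$-ANE in time $m^{O((\log m)^{1-\xi})}$, contrary to Theorem~\ref{thm:rubinstein}.
\end{proof}

\end{document}
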